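\documentclass[reprint,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Saturating Response and the Generic Critical Point of Self-Chemotactic Coulomb Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cells that communicate through fast-diffusing signals form a nonequilibrium Coulomb system. Its critical exponents have been obtained exactly from an emergent Galilean symmetry, at the price of omitting one relevant coupling, which is cubic in the chemical gradient and arises when the chemotactic response saturates. Here the theory is analysed with this coupling included. It is shown that (1) the Galilean fixed points are unstable, with crossover exponent $2-z$ to all orders in perturbation theory, and (2) for nonconserved noise and saturating response, their exponents are rigorously excluded in $d\le 3$. The one-loop flow of all three couplings is then derived and integrated in closed form. It has a single stable fixed point, at which both the Keller--Segel and the polarity-induced interactions are irrelevant. A two-loop calculation gives $z=2+(9\ln\frac43-2)\eps^2/25$ in $d=4-\eps$ for conserved noise, and $z=2+4(313-1080\ln\frac43)\eps^2/529$ in $d=6-\eps$ for nonconserved noise. Near the upper critical dimension, the generic critical colony is therefore subdiffusive, and the known superdiffusive scaling describes a crossover regime.
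\end{abstract}
\maketitle

\section{Introduction}

A chemical signal that spreads much faster than the cells producing it obeys a Poisson equation, and cells that follow its gradient interact like charges or masses. The Keller--Segel (KS) model~\cite{KS} and its stochastic versions~\cite{chavanis} thus place chemotactic colonies among the Coulomb systems of statistical physics. Near the onset of aggregation their fluctuations become strong, and the renormalisation group (RG) is needed to determine the macroscopic behaviour. This programme has been pursued for dividing cells~\cite{gelimson,zinati,kolk}, and for colonies whose nonlinearities all reside in the particle current~\cite{PRR,MG}.

For the latter class, Mahdisoltani \textit{et al.}~\cite{PRR} found three relevant nonlinearities: the KS coupling $\mu_1$, a polarity-induced coupling $\mu_2$, and a cubic coupling $\mu_3$. The first two share a Galilean symmetry. On setting $\mu_3=0$, they obtained a line of stable fixed points with dynamic exponent $z$ and density exponent $\chi$ given exactly by
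\begin{equation}\label{eq:gal}
z^{\rm con}=-\chi^{\rm con}=\frac{d+2}{3},\qquad z^{\rm non}=-\chi^{\rm non}=\frac d3 ,
\end{equation}
for conserved and nonconserved noise, respectively. These values imply superdiffusion and, for conserved noise, hyperuniformity. They are one of the two main results presented by Mahdisoltani and Golestanian~\cite{MG}, who leave the inclusion of $\mu_3$ as an open problem. A recent survey of nonequilibrium universality classes describes the model by the same fixed line~\cite{JL}.

The omitted coupling is not an exotic one. A cell has a bounded speed, so its response must saturate in steep gradients~\cite{hillen}, and the leading effect of saturation is the $\mu_3$ term. A similar competition between advective and cubic terms was studied by Chen, Toner and Lee for incompressible flocks~\cite{CTL}, where the field is transverse and both terms survive at the stable fixed point. The chemical gradient is longitudinal, and the outcome will turn out to be different. The theory also contains, as a static special case, the four-derivative scalar model studied in other contexts in Refs.~\cite{safari,holdom,delzescaux}. To our knowledge, neither the full nonequilibrium flow nor the critical dynamics has been determined before.

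In Section~\ref{sec:model}, the Galilean fixed points are shown to be unstable to all orders, and a non-perturbative bound is proved that rules out the nonconserved exponents in Eq.~\eqref{eq:gal} for $d\le3$. In Section~\ref{sec:generic}, the flow of all three couplings is solved at one loop, which gives the stable fixed point and its basin of attraction, and the exponents $z$ and $\chi$ are computed at two loops. Each section ends with remarks, and the questions that remain open are stated in Section~\ref{sec:conc}.

\section{Chemotaxis with saturating response}\label{sec:model}

The density fluctuation $\rho$ and the chemical fluctuation $\phi$ are related by $-\nabla^2\phi=\rho$. With all the relevant couplings listed in Ref.~\cite{MG}, the dynamics is
\begin{equation}\label{eq:rho}
(\partial_t-D\nabla^2+\sigma)\rho=-\mu_1\nabla\!\cdot\!(\rho\nabla\phi)-\mu_2\nabla^2(\nabla\phi)^2-\mu_3\nabla\!\cdot\!\big[(\nabla\phi)^2\nabla\phi\big]+\zeta .
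\end{equation}
The Gaussian noise $\zeta$ is white in time and has spatial spectrum $2\Delta k^{2-2a}$, where $a=0$ for conserved noise and $a=1$ for nonconserved noise. The upper critical dimension is $d_c=4+2a$, and $\eps=d_c-d$. In this notation Eq.~\eqref{eq:gal} reads $z=-\chi=2-\eps/3$ in both cases. The control parameter $\sigma$ is tuned to its critical value, where the structure factor scales as $\mathcal S(k)\sim k^{-d-2\chi}$.

Saturation fixes the sign of the cubic term. A drift velocity $\nu_1\nabla\phi\,[1-(\nabla\phi)^2/v_s^2+\dots]$ at mean density $C_0$ gives $\mu_1=\nu_1$ and $\mu_3=-C_0\nu_1/v_s^2$, so $\mu_3<0$ for an attractive signal.

It is convenient to use the curl-free field $\bm v=\nabla\phi$, for which $\rho=-\nabla\cdot\bm v$. With $\mathsf P$ the longitudinal projector, Eq.~\eqref{eq:rho} is equivalent to
\begin{equation}\label{eq:v}
(\partial_t-D\nabla^2+\sigma)\bm v=-\mathsf P\big[\nabla\!\cdot\!\mathsf T(\bm v)+u\,v^2\bm v\big]+\bm f,
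\qquad
T_{jl}=\alpha v_jv_l+\Big(\frac\lambda2-\alpha\Big)v^2\delta_{jl},
\end{equation}
where $\bm f$ has spectrum $2\Delta k^{-2a}\hat k_j\hat k_l$ and
\begin{equation}
\alpha=\mu_1,\qquad \lambda=\mu_1-2\mu_2,\qquad u=-\mu_3 .
\end{equation}
The equivalence follows from $\nabla v^2=2(\bm v\cdot\nabla)\bm v$, which gives
\begin{equation}\label{eq:divT}
\nabla\!\cdot\!\mathsf T=\alpha\,\bm v\,\nabla\!\cdot\!\bm v+(\lambda-\alpha)(\bm v\cdot\nabla)\bm v .
\end{equation}
At the running wavenumber $\Lambda_\ell=\Lambda e^{-\ell}$, the dimensionless couplings are
\begin{equation}\label{eq:couplings}
g=\frac{K_d\Delta}{D^2\Lambda_\ell^{\eps}}\,u,\qquad
(A,B)=\Big(\frac{K_d\Delta}{D^3\Lambda_\ell^{\eps}}\Big)^{1/2}(\alpha,\lambda),
\qquad K_d=\frac{2}{(4\pi)^{d/2}\Gamma(d/2)} .
\end{equation}

\subsection{Instability of the Galilean fixed points}

In the response-field formulation~\cite{tauber} at $d=d_c$, the field $\bm v$ has dimension $1$ and its response field $\tilde{\bm v}$ has dimension $d-1$. A one-particle-irreducible vertex with $\tilde m$ response legs and $m$ field legs has degree of divergence $d+2-(d-1)\tilde m-m$. The counterterms are therefore $\tilde vv$, $\tilde vvv$, $\tilde vvvv$ and, for $a=0$ only, $\tilde v\tilde v$. All of these are already present in Eq.~\eqref{eq:v}.

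Vertices with one response leg and field legs at zero wavevector are generated by expanding about a uniform background, $\bm v=\bm V+\bm w$. Since $\bm w$ is curl-free, $\mathsf P[\bm V\,\nabla\cdot\bm w]=(\bm V\cdot\nabla)\bm w$. For $u=0$ the fluctuation then obeys
\begin{equation}\label{eq:w}
(\partial_t+\lambda\bm V\!\cdot\!\nabla-D\nabla^2+\sigma)\bm w=-\mathsf P\,\nabla\!\cdot\!\mathsf T(\bm w)+\bm f .
\end{equation}
The background is removed by going to a moving frame, which does not change the law of the noise. Hence \emph{all equal-time averages of $\bm w$ are independent of $\bm V$}. This is the Galilean symmetry of Ref.~\cite{PRR}.

Consider first $u=0$. Every external response leg of a loop diagram meets a vertex $\nabla\cdot\mathsf T$ and carries a factor of its own wavevector. Consequently there is no counterterm for $\sigma$, $\partial_t$, $\Delta$ or $u$. The counterterms for $\alpha$ and $\lambda$ come from the $O(V^2)$ part of $\langle\mathsf T(\bm V+\bm w)\rangle-\mathsf T(\bm V)=\langle\mathsf T(\bm w)\rangle$, which vanishes. Only $D$ is renormalised, and its flow is written as $\dif\ln D/\dif\ell=\eta(A,B)$.

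Now include $u$ to first order. In a uniform background $\nabla\cdot\langle\mathsf T\rangle=0$, so the mean nonlinear force is
\begin{equation}
-u\big\langle|\bm V+\bm w|^2(V_j+w_j)\big\rangle
=-u\big[V^2V_j+V_j\langle w^2\rangle+2V_l\langle w_lw_j\rangle+\langle w^2w_j\rangle\big],
\end{equation}
with the averages taken at $u=0$. They do not depend on $\bm V$, so the coefficient of $V^2V_j$ receives no correction at any order in $\alpha$ and $\lambda$. The terms linear in $\bm V$ affect only $\sigma$.\footnote{The use of Galilean invariance to fix the dimensions of powers of the velocity is borrowed from the field theory of stirred fluids~\cite{AAV}.} From Eq.~\eqref{eq:couplings},
\begin{equation}\label{eq:allorders}
\frac{\dif}{\dif\ell}(A,B)=\frac{\eps-3\eta}{2}\,(A,B)+O(g),\qquad
\frac{\dif g}{\dif\ell}=(\eps-2\eta)\,g+O(g^2).
\end{equation}
Any Galilean fixed point with $(A,B)\neq0$ has $\eta=\eps/3$, which recovers Eq.~\eqref{eq:gal}. The plane $g=0$ is invariant, so the stability matrix is block triangular, and its remaining eigenvalue is
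\begin{equation}\label{eq:y3}
y_3=\frac{\eps}{3}=2-z>0 .
\end{equation}
This holds to all orders in perturbation theory, everywhere on the fixed line, and for both types of noise. The Galilean critical state is therefore multicritical: it requires tuning $\mu_3$ as well as $\sigma$. For a small bare coupling $g_0$, it is observed only up to a crossover length $\sim\Lambda^{-1}|g_0|^{-3/\eps}$.

\subsection{Non-perturbative bound on the chemical gradient}

For $u>0$, a statement can be made without perturbation theory. Place the system in a periodic box of side $R$ and keep the modes $0<k\le\Lambda$, so that Eq.~\eqref{eq:v} becomes a finite system of stochastic differential equations. Let $D>0$, let $\sigma$, $\alpha$ and $\lambda$ be arbitrary, and denote spatial averages by an overline. By It\^o's formula and an integration by parts, the drift of $\frac12\overline{v^2}$ is
\begin{equation}\label{eq:ito}
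-D\,\overline{(\nabla\!\cdot\!\bm v)^2}-\sigma\,\overline{v^2}-\frac{3\alpha-\lambda}{2}\,\overline{v^2\,\nabla\!\cdot\!\bm v}-u\,\overline{v^4}+W,
\qquad W=\frac{\Delta}{R^d}\sum_{0<k\le\Lambda}k^{-2a}.
\end{equation}
Let $Y=(\overline{v^4})^{1/4}$. The Cauchy--Schwarz inequality gives $\overline{v^2}\le Y^2$. The cutoff gives $\overline{(\nabla\cdot\bm v)^2}\le\Lambda^2\overline{v^2}$, and so $|\overline{v^2\nabla\cdot\bm v}|\le\Lambda Y^3$. The drift is thus at most $W_0+W-uY^4/2$, where
\begin{equation}
W_0=\max_{y\ge0}\Big(|\sigma|y^2+\tfrac12|3\alpha-\lambda|\Lambda y^3-\tfrac12uy^4\Big)
\end{equation}
is finite and independent of $R$.

It follows that $\overline{v^2}$ is a Lyapunov function, whose drift tends to $-\infty$ at infinity. The noise acts on every mode, so solutions exist for all times and there is a unique stationary state~\cite{khasminskii}. Integrating the drift inequality over a long time gives $\langle Y^4\rangle\le2(W_0+W)/u$ in that state, and therefore
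\begin{equation}\label{eq:bound}
\big\langle\overline{v^2}\big\rangle=\frac1{R^d}\sum_{0<k\le\Lambda}\frac{\mathcal S(k)}{k^2}\le\Big[\frac{2(W_0+W)}{u}\Big]^{1/2}.
\end{equation}

For nonconserved noise, the right-hand side is $O(R^{1/2})$, $O(\sqrt{\ln R})$ and $O(1)$ in $d=1$, $2$ and $3$. The exponent $\chi=-d/3$ would mean that $\mathcal S(k)\ge{\rm const}\times k^{-d/3}$ from $k\sim1/R$ up to a fixed wavenumber. The left-hand side would then grow at least as $R^{4/3}$, $R^{2/3}$ and $\ln R$, respectively, which is a contradiction. The nonconserved scaling in Eq.~\eqref{eq:gal} is thus impossible in $d\le3$ for every $\mu_3<0$, whatever the values of $\mu_1$, $\mu_2$ and $\sigma$.

\subsection{Remarks}

For conserved noise, the theory has an equilibrium plane $\lambda=0$, i.e.\ $\mu_1=2\mu_2$. There Eq.~\eqref{eq:rho} can be written as $\partial_t\rho=\nabla^2\,\delta\mathcal F/\delta\rho+\zeta$, with
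\begin{equation}\label{eq:F}
\mathcal F=\int\dif^d\bm r\,\Big[\frac D2(\nabla^2\phi)^2+\frac\sigma2(\nabla\phi)^2+\frac\alpha2(\nabla\phi)^2\nabla^2\phi+\frac u4(\nabla\phi)^4\Big].
\end{equation}
In Ref.~\cite{MG} the $\mu_3$ term is classified as having no free energy. Its current is indeed rotational, but only the longitudinal part of that current enters Eq.~\eqref{eq:rho}, and this part derives from Eq.~\eqref{eq:F} with a constant mobility. Detailed balance of the density dynamics is then broken only through $\lambda$. The functional~\eqref{eq:F} is the Euclidean form of the model of Ref.~\cite{holdom}, which will provide a check below.

\section{Generic critical behaviour}\label{sec:generic}

\subsection{One-loop flow}

Write $\bm v=\bm V+\bm w$, where $\bm V$ is slowly varying and $\bm w$ contains the modes of a momentum shell. At one loop, $\bm w$ obeys the equation linearised about $\bm V$. Its covariance $\Pi_{jl}=\langle w_jw_l\rangle$ adds to the equation for $V_j$ the force
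\begin{equation}\label{eq:force}
-\partial_l\Big[\alpha\Pi_{jl}+\Big(\frac\lambda2-\alpha\Big)\delta_{jl}\Pi_{mm}\Big]-u\big(V_j\Pi_{mm}+2V_l\Pi_{jl}\big).
\end{equation}
The constant part of $\Pi$ shifts the critical value of $\sigma$. By power counting, the logarithmic part consists of terms proportional to $\sigma$, to $VV$ and to $\nabla V$. To leading order in $\eps$ their coefficients are evaluated at $d=d_c$. The notation
\begin{equation}
n=d(d+2),\qquad I=\frac{K_d\Delta}{D^2\Lambda_\ell^{\eps}}\,\dif\ell
\end{equation}
will be used, together with the angular averages $\langle\hat k_j\hat k_l\rangle=\delta_{jl}/d$ and $\langle\hat k_i\hat k_j\hat k_l\hat k_m\rangle=(\delta_{ij}\delta_{lm}+\delta_{il}\delta_{jm}+\delta_{im}\delta_{jl})/n$.

The first two terms follow from a uniform $\bm V$. Each wavevector carries a single mode, with complex decay rate $Dk^2+\sigma+uV^2+2u(\hat{\bm k}\cdot\bm V)^2+i\lambda\bm k\cdot\bm V$. Its variance is $\Delta k^{-2a}$ divided by the real part of this rate. Expanding and integrating over the shell gives
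\begin{equation}\label{eq:Pi1}
\Pi^{(1)}_{jl}=-I\,\frac{\sigma}{d}\,\delta_{jl}-\frac{Iu}{n}\big[(d+4)V^2\delta_{jl}+4V_jV_l\big].
\end{equation}

The third term follows from $\bm V=\mathsf S\bm r$, with $\mathsf S$ a constant symmetric matrix treated to first order. Taking the divergence of the linearised equation, one finds that $\varrho=\nabla\cdot\bm w$ obeys
\begin{equation}
(\partial_t+\lambda\bm V\!\cdot\!\nabla-D\nabla^2)\varrho=-2\alpha(\tr\mathsf S)\,\varrho-2(\lambda-\alpha)S_{jl}\partial_j\partial_l\nabla^{-2}\varrho+\nabla\!\cdot\!\bm f .
\end{equation}
Advection by a linear flow preserves statistical homogeneity. It adds $\lambda\nabla_{\bm k}\cdot(\mathsf S\bm k\,N)$ to the rate of change of the spectrum $N(\bm k)$ of $\varrho$. In the stationary state,
\begin{equation}
0=2\Delta k^{2-2a}-2Dk^2N+\lambda(\mathsf S\bm k)\!\cdot\!\nabla_{\bm k}N+\big[(\lambda-4\alpha)\tr\mathsf S-4(\lambda-\alpha)\,\hat{\bm k}\!\cdot\!\mathsf S\hat{\bm k}\big]N .
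\end{equation}
Expanding about $N_0=\Delta k^{-2a}/D$ and using $4+2a=d$, one obtains
\begin{equation}
N-N_0=\frac{N_0}{2Dk^2}\big[(\lambda-4\alpha)\tr\mathsf S-(d\lambda-4\alpha)\,\hat{\bm k}\!\cdot\!\mathsf S\hat{\bm k}\big].
\end{equation}
Multiplying by $\hat k_j\hat k_l/k^2$ and integrating over the shell then yields
\begin{equation}\label{eq:Pi2}
\Pi^{(2)}_{jl}=\frac In\Big\{\big[\lambda-2(d+1)\alpha\big]\delta_{jl}\,\nabla\!\cdot\!\bm V-(d\lambda-4\alpha)\,\partial_jV_l\Big\},
\qquad
\Pi^{(2)}_{mm}=-\frac{2(d-1)}{d}\,I\alpha\,\nabla\!\cdot\!\bm V .
\end{equation}

Equations~\eqref{eq:Pi1} and \eqref{eq:Pi2} are now inserted into the stress part and the cubic part of Eq.~\eqref{eq:force}, and the result is compared with Eqs.~\eqref{eq:v} and \eqref{eq:divT}. The four contributions are
\begin{subequations}
\begin{align}
\text{stress},\ \Pi^{(2)}:&\quad \delta D=I\,Q(\alpha,\lambda),\qquad Q(\alpha,\lambda)\equiv\frac{d-1}{n}\,\alpha\big[(d+3)\lambda-2(d+1)\alpha\big],\\
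\text{cubic},\ \Pi^{(1)}:&\quad \delta\sigma=-\frac{d+2}{d}\,Iu\sigma,\qquad \delta u=-\frac{d^2+6d+20}{n}\,Iu^2,\\
\text{stress},\ \Pi^{(1)}:&\quad \delta\alpha=-\frac{4Iu}{n}\,\alpha,\qquad \delta\lambda=-\frac{Iu}{n}\big[(d+2)^2\lambda-2(d+4)(d-1)\alpha\big],\\
\text{cubic},\ \Pi^{(2)}:&\quad \delta\alpha=\frac{2Iu}{n}\big[\lambda-d(d+3)\alpha\big],\qquad \delta\lambda=-\frac{Iu}{n}\big[2(d-1)\lambda+2(d+4)(d-1)\alpha\big].
\end{align}
\end{subequations}
The terms in $\delta\lambda$ proportional to $\alpha$ cancel. The coefficient of $\partial_t$ and the noise have no one-loop correction, because the only candidate diagrams contain two stress vertices and vanish at zero external wavevector. With $\eta=Q(A,B)$, the flow is
\begin{subequations}\label{eq:flow}
\begin{align}
\frac{\dif g}{\dif\ell}&=g\,(\eps-2\eta-c_ug),\\
\frac{\dif B}{\dif\ell}&=B\Big(\frac{\eps-3\eta}{2}-c_\lambda g\Big),\\
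\frac{\dif A}{\dif\ell}&=A\Big(\frac{\eps-3\eta}{2}-c_\alpha g\Big)+\frac2n\,gB .
\end{align}
\end{subequations}
The coefficients are collected in Table~\ref{tab:coef}. The correlation-length exponent at a fixed point is given by $\nu^{-1}=2-\eta-(d+2)g/d$.

\begin{table}[t]
\begin{tabular}{lccccc}
\hline\hline
 & $c_u$ & $c_\lambda$ & $c_\alpha$ & $\theta_*$ & $\theta_+$\\
\hline
general $d_c=d$\quad & $\ \frac{d^2+6d+20}{n}\ $ & $\ \frac{d^2+6d+2}{n}\ $ & $\ \frac{2(d+1)}{d}\ $ & $\ \frac{2}{d^2+2}\ $ & $\ \frac{d+3}{2(d+1)}\ $\\
$d_c=4$ & $5/2$ & $7/4$ & $5/2$ & $1/9$ & $7/10$\\
$d_c=6$ & $23/12$ & $37/24$ & $7/3$ & $1/19$ & $9/14$\\
\hline\hline
\end{tabular}
\caption{One-loop coefficients. In both cases $c_\alpha>c_\lambda>c_u/2$ and $0<\theta_*<\theta_+$.}
\label{tab:coef}
\end{table}

\subsection{The stable fixed point and its basin of attraction}

The ratio $\theta=A/B=\mu_1/(\mu_1-2\mu_2)$ obeys
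\begin{equation}\label{eq:theta}
\frac{\dif\theta}{\dif\ell}=-(c_\alpha-c_\lambda)\,g\,(\theta-\theta_*),
\end{equation}
and $Q$ is positive precisely for $0<\theta<\theta_+$. The fixed points for $\eps>0$ can now be listed.

At $g=0$ there are the Gaussian point and the hyperbola $Q(A,B)=\eps/3$, which is the fixed line of Ref.~\cite{PRR}. Both are unstable.

If $g\ne0$ and $B\neq0$, then $\theta=\theta_*$, which requires $\eta>0$. The flow equations give $g=\eps/(3c_u-4c_\lambda)$ and $\eta=(c_u-2c_\lambda)g$. For $d_c=4$ this means $\eta=-2\eps$, so there is no real solution. For $d_c=6$ there is a solution with $g=-12\eps/5$, which is unstable by Eq.~\eqref{eq:theta}.

If $g\neq0$, $B=0$ and $A\neq0$, one needs $\eta<0$. The flow equations instead give $\eta=\eps(c_u-2c_\alpha)/(3c_u-4c_\alpha)>0$, so there is no solution.

The only remaining possibility is the \textit{saturation fixed point}
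\begin{equation}\label{eq:FP}
A_*=B_*=0,\qquad g_*=\eps/c_u .
\end{equation}
Its eigenvalues are $-\eps$, $\eps(\frac12-c_\lambda/c_u)$ and $\eps(\frac12-c_\alpha/c_u)$. They equal $(-\eps,-\eps/5,-\eps/2)$ for conserved noise and $(-\eps,-7\eps/23,-33\eps/46)$ for nonconserved noise. Equation~\eqref{eq:FP} is therefore the unique stable fixed point. The sign of $g$ is preserved by the flow, so it can be reached only for $\mu_3<0$, which is the sign produced by saturation.

The flow can also be integrated globally. Let $u_0>0$, where a subscript $0$ denotes a bare value, and introduce $s=\int_0^\ell g\,\dif\ell'$. In this variable the equations for the dimensionful couplings are linear, with solution
\begin{equation}\label{eq:sol}
u=u_0e^{-c_us},\qquad \lambda=\lambda_0e^{-c_\lambda s},\qquad \alpha=\theta_*\lambda+(\alpha_0-\theta_*\lambda_0)e^{-c_\alpha s}.
\end{equation}
Since $\dif D/\dif s=Q(\alpha,\lambda)/u$ and $\dif s/\dif\ell=g_0e^{\eps\ell-c_us}(D_0/D)^2$, one has
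\begin{equation}\label{eq:Ds}
D(s)=D_0+\frac1{u_0}\int_0^sQ(\alpha,\lambda)\,e^{c_us'}\dif s',
\qquad
e^{\eps\ell}=1+\frac{\eps}{g_0}\int_0^s\frac{D(s')^2}{D_0^2}\,e^{c_us'}\dif s' .
\end{equation}
The first integrand is a sum of three exponentials, all of which decay because $c_\alpha>c_\lambda>c_u/2$.

If $D(s)$ stays bounded away from zero, it tends to a positive limit. Equation~\eqref{eq:Ds} then gives $\ell\to\infty$ and $g\to\eps/c_u$, while $(A^2,B^2)=g\,(\alpha^2,\lambda^2)/(uD)\to0$. If instead $D(s)$ vanishes at a finite $s$, then $g$ diverges at a finite $\ell$. Apart from the borderline case of equality, the trajectory thus reaches the saturation fixed point if and only if
\begin{equation}\label{eq:basin}
u_0D_0>\Theta\equiv\sup_{s\ge0}\Big[-\int_0^sQ(\alpha,\lambda)\,e^{c_us'}\dif s'\Big].
\end{equation}

The threshold $\Theta$ is a finite function of $\mu_1$ and $\mu_2$ alone. Three cases are of interest.

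(i) If $0<\theta_0<\theta_+$, then $\theta$ moves monotonically towards $\theta_*$ and $Q$ stays positive, so $\Theta=0$. This sector is the basin of the Galilean line at $\mu_3=0$. \emph{Every model that would display the exponents~\eqref{eq:gal} is carried to the saturation fixed point by an arbitrarily weak saturation.}

(ii) The KS model, $\mu_2=0$, has $\theta_0=1$ and runs away at $\mu_3=0$. The supremum in Eq.~\eqref{eq:basin} is attained when $\theta=\theta_+$, that is, when $e^{-(c_\alpha-c_\lambda)s}=53/80$ for $d_c=4$ and $157/252$ for $d_c=6$. This gives $\Theta\simeq0.073\,\mu_1^2$ and $0.103\,\mu_1^2$, respectively. Saturation above this threshold gives the model a critical point without any polarity-induced term.

(iii) On the equilibrium plane, $\lambda=0$ with $d_c=4$, one finds $\Theta=\alpha_0^2/2$.

\subsection{Critical exponents at two loops}

At the fixed point~\eqref{eq:FP}, the first corrections to $z$ and $\chi$ arise at two loops. The symmetry $\bm v\to-\bm v$ keeps $\alpha=\lambda=0$ to all orders, so only the sunset diagram is needed, as in model A~\cite{HHM}. Set $D=1$ and $h=d/2$, with $d=d_c$. For $t>0$ the response and correlation matrices are
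\begin{equation}
G_{jl}=\int\!\frac{\dif^d\bm k}{(2\pi)^d}\,\hat k_j\hat k_l\,e^{i\bm k\cdot\bm r-k^2t},\qquad
C_{jl}=\Delta\int\!\frac{\dif^d\bm k}{(2\pi)^d}\,\frac{\hat k_j\hat k_l}{k^{d-2}}\,e^{i\bm k\cdot\bm r-k^2t}.
\end{equation}
Substituting $k^{-2m}=\int_0^\infty\dif\tau\,\tau^{m-1}e^{-\tau k^2}/\Gamma(m)$ and $y=t/(t+\tau)$ gives
\begin{equation}
\mathsf G=\tfrac12(4\pi t)^{-h}\,\hat{\mathsf G}(x),\qquad \mathsf C=\frac{K_d\Delta}{4t}\,\hat{\mathsf C}(x),\qquad x=\frac{r^2}{4t}.
\end{equation}
The eigenvalues of $\hat{\mathsf G}$ and $\hat{\mathsf C}$ perpendicular to $\bm r$ are, respectively,
\begin{equation}
\gamma(x)=\int_0^1y^{h-1}e^{-xy}\dif y,\qquad q(x)=\int_0^1(1-y)^{h-1}e^{-xy}\dif y .
\end{equation}
With $E=e^{-x}$ and $p=xq'$, their eigenvalues along $\bm r$ are $\gamma+2x\gamma'=2E-(d-1)\gamma$ and $q+2p$.

The cubic vertex has the tensor structure $\delta_{ij}\delta_{lm}+\delta_{il}\delta_{jm}+\delta_{im}\delta_{jl}$. Contracting two vertices gives the self-energy
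\begin{equation}
\mathsf\Sigma(\bm r,t)=2u^2\big[\mathsf G\tr\mathsf C^2+2\mathsf C\tr(\mathsf{GC})+6\mathsf{GC}^2\big]
=\frac{g^2}{16}\,\frac{\mathsf M(x)}{(4\pi t)^{h}\,t^2},
\end{equation}
where $\mathsf M$ is the same bracket formed from $\hat{\mathsf G}$ and $\hat{\mathsf C}$. The inverse response is $-i\omega+k^2-\hat{\bm k}\cdot\mathsf\Sigma(\bm k,\omega)\hat{\bm k}$. On expanding it to first order in $\omega$ and $k^2$, one meets the logarithm $\int\dif t/t=2\ell$ and the measure $\dif^d\bm r=(4\pi t)^hx^{h-1}\dif x/\Gamma(h)$. The coefficients of $-i\omega$ and $k^2$ are found to grow as $e^{\eta_t\ell}$ and $e^{\eta_x\ell}$, with
\begin{subequations}\label{eq:etas}
\begin{align}
\eta_t&=\frac{g^2J_t}{8d\,\Gamma(h)}, & J_t&=\int_0^\infty x^{h-1}\big[M_\parallel+(d-1)M_\perp\big]\dif x,\\
\eta_x&=\frac{g^2J_x}{4n\,\Gamma(h)}, & J_x&=\int_0^\infty x^{h}\big[3M_\parallel+(d-1)M_\perp\big]\dif x .
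\end{align}
\end{subequations}
Here $M_\parallel$ and $M_\perp$ are the eigenvalues of $\mathsf M$ along and perpendicular to $\bm r$. Both integrals converge, so there are no subdivergences. Inserting the eigenvalues of $\hat{\mathsf G}$ and $\hat{\mathsf C}$ gives
\begin{subequations}
\begin{align}
M_\parallel+(d-1)M_\perp={}&2E\big[3(d+2)q^2+4(d+8)qp+36p^2\big]-4(d-1)\gamma\big[(d+6)qp+8p^2\big],\\
3M_\parallel+(d-1)M_\perp={}&2E\big[(5d+22)q^2+4(d+26)qp+108p^2\big]\nonumber\\
&-2(d-1)\gamma\big[(d+6)q^2+2(d+22)qp+52p^2\big].
\end{align}
\end{subequations}
The terms containing $qp=x(q^2)'/2$ are integrated by parts, using $(x^h\gamma)'=x^{h-1}E$. This leaves
\begin{subequations}\label{eq:J}
\begin{align}
J_t&=4(d+8)I_1+72I_2-32(d-1)I_3,\\
J_x&=4(d+26)(I_4-I_1)+216I_5+8(d-1)(4I_6-13I_7),
\end{align}
\end{subequations}
in terms of the integrals defined in Table~\ref{tab:int}.

These integrals are elementary. For $d=4$,
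\begin{equation}
x^2q=x-1+E,\qquad x^2p=2-x-(2+x)E,\qquad x^2\gamma=1-(1+x)E,
\end{equation}
and for $d=6$,
\begin{equation}
x^3q=x^2-2x+2-2E,\qquad x^3p=-x^2+4x-6+(2x+6)E,\qquad x^3\gamma=2-(x^2+2x+2)E .
\end{equation}
Each integrand is thus a finite sum of powers of $x$ multiplied by $E^j$, with $j=0,\dots,3$. The sum can be integrated term by term by analytic continuation in the power of $x$. Pure powers contribute zero, and for $j\ge1$ and $m\ge0$,
\begin{equation}
x^mE^j\ \to\ \frac{m!}{j^{m+1}},\qquad
x^{-m-1}E^j\ \to\ \frac{(-j)^m}{m!}\Big(\sum_{i=1}^m\frac1i-\ln j\Big).
\end{equation}
The poles and Euler's constant have been omitted, since they cancel in a convergent sum. For example, in $d=4$ the integrand of $I_1$ is $(1-2x^{-1}+x^{-2})E+(2x^{-1}-2x^{-2})E^2+x^{-2}E^3$. Its three groups of terms give $0$, $4-6\ln2$ and $3\ln3-3$.

\begin{table}[t]
\begin{tabular}{lccc}
\hline\hline
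 & \quad integrand on $(0,\infty)$\quad & $d=4$ & $d=6$\\
\hline
$I_1$ & $x^hEq^2$ & $1-3L$ & $18L-5$\\
$I_2$ & $x^{h-1}Ep^2$ & $7L-2$ & $19-66L$\\
$I_3$ & $x^{h-1}\gamma p^2$ & $3L-5/6$ & \quad$25/6-72L/5$\\
$I_4$ & $x^{h+1}Eq^2$ & $L$ & $4-12L$\\
$I_5$ & $x^hEp^2$ & $7/3-8L$ & $94L-27$\\
$I_6$ & $x^h\gamma q^2$ & $1/3$ & $36L/5-5/3$\\
$I_7$ & $x^h\gamma p^2$ & $4/3-4L$ & \quad$114L/5-19/3$\\
\hline
$J_t$ & & $72L-16$ & $1264/3-1440L$\\
$J_x$ & & $0$ & $5760L-4960/3$\\
\hline\hline
\end{tabular}
\caption{The two-loop integrals, with $L=\ln(4/3)$.}
\label{tab:int}
\end{table}

With $L=\ln(4/3)$, Eq.~\eqref{eq:etas} now gives
\begin{subequations}
\begin{align}
d_c=4:&\qquad \eta_t=\frac{9L-2}{4}\,g^2,\qquad \eta_x=0,\\
d_c=6:&\qquad \eta_t=\Big(\frac{79}{18}-15L\Big)g^2,\qquad \eta_x=\Big(15L-\frac{155}{36}\Big)g^2 .
\end{align}
\end{subequations}
Let the noise strength grow as $e^{\eta_\Delta\ell}$. For conserved noise the fixed point obeys detailed balance, so $\eta_\Delta=\eta_t$. For nonconserved noise the spectrum $k^{-2}$ of $\bm f$ is not polynomial and cannot be renormalised, so $\eta_\Delta=0$. The relaxation rate scales as $k^{2+\eta_t-\eta_x}$ and the structure factor as $k^{-2a+\eta_t+\eta_x-\eta_\Delta}$. Hence
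\begin{equation}
z=2+\eta_t-\eta_x,\qquad 2\chi=2a-d-\eta_t-\eta_x+\eta_\Delta .
\end{equation}
Substituting $g_*=2\eps/5$, one obtains for conserved noise in $d=4-\eps$
\begin{equation}\label{eq:con}
z^{\rm con}=2+\frac{9L-2}{25}\,\eps^2\simeq2+0.0236\,\eps^2,\qquad
\chi^{\rm con}=-\frac d2,\qquad
\frac1{\nu^{\rm con}}=2-\frac35\,\eps .
\end{equation}
Substituting $g_*=12\eps/23$, one obtains for nonconserved noise in $d=6-\eps$
\begin{equation}\label{eq:non}
z^{\rm non}=2+\frac{4(313-1080L)}{529}\,\eps^2\simeq2+0.0174\,\eps^2,\qquad
\chi^{\rm non}=1-\frac d2-\frac{6}{529}\,\eps^2,\qquad
\frac1{\nu^{\rm non}}=2-\frac{16}{23}\,\eps .
\end{equation}
The corrections are $O(\eps^3)$ for $z$ and $\chi$, and $O(\eps^2)$ for $\nu$.

\subsection{Remarks}

Equations~\eqref{eq:con} and \eqref{eq:non} change the physical picture that follows from Eq.~\eqref{eq:gal}. The mean-squared displacement of density fluctuations grows as $t^{2/z}$, and is now subdiffusive for both types of noise. Number fluctuations scale as $\Delta N\sim N^{1+\chi/d}$. For conserved noise this exponent is $1/2+O(\eps^3)$, so the hyperuniformity that appears at order $\eps$ on the Galilean line is absent at that order and the next. Neither of the two identities behind Eq.~\eqref{eq:gal} survives. In particular, $z^{\rm non}-2\chi^{\rm non}=d+2\eta_t$, because the cubic term renormalises the time derivative.

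For conserved noise, the irrelevance of $\lambda$ means that detailed balance is restored at large scales. The static fixed point is then that of the $(\nabla\phi)^4$ theory. Its exponent $\nu$ and the vanishing of its two-loop anomalous dimension are due to Safari \textit{et al.}~\cite{safari}, and higher orders are given in Ref.~\cite{delzescaux}. What is new here is its stability against the nonequilibrium coupling, its basin of attraction in the chemotactic theory, and its dynamic exponent. For nonconserved noise, the equal-time exponents are new as well, to our knowledge.

The calculation passes several independent checks. For $d=4$, $B=0$ and $\Delta=D=1$, the substitutions $u=-4\lambda_4$ and $\alpha^2=4\lambda_3^2$ turn Eq.~\eqref{eq:flow} into
\begin{equation}
\frac{\dif\lambda_3}{\dif\ell}=\frac{5}{4\pi^2}\Big(\lambda_4\lambda_3+\frac34\lambda_3^3\Big),\qquad
\frac{\dif\lambda_4}{\dif\ell}=\frac{5}{4\pi^2}\big(\lambda_4^2+\lambda_4\lambda_3^2\big).
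\end{equation}
These are Holdom's beta functions~\cite{holdom}, with $\ell=-\ln\mu$. The plane $B=0$ is invariant, as detailed balance requires, although this results from a cancellation between two separate contributions. The threshold $u_0D_0>\alpha_0^2/2$ on that plane is precisely the condition for the integrand of Eq.~\eqref{eq:F} to be positive definite at $\sigma=0$. Finally, the seven integrals of Table~\ref{tab:int} combine to give $J_x=0$ in $d=4$, in agreement with the static result~\cite{safari}.

\section{Summary and concluding remarks}\label{sec:conc}

The critical theory of self-chemotactic colonies has been analysed with all three of its relevant nonlinearities. The Galilean fixed points are unstable to the cubic coupling, with the all-orders exponent~\eqref{eq:y3}. For nonconserved noise and saturating response, their scaling is excluded in $d\le3$ by the bound~\eqref{eq:bound}. Near the upper critical dimension they give way to a single stable fixed point, whose basin~\eqref{eq:basin} contains every model obtained by adding saturation to one in the Galilean basin. Its exponents are given by Eqs.~\eqref{eq:con} and \eqref{eq:non}.

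These results do not all have the same range of validity. The bound~\eqref{eq:bound} is rigorous for the model with a momentum cutoff, whereas the stable fixed point and its exponents rest on the $\eps$ expansion. For conserved noise, setting $\eps=1$ suggests $z\approx2.02$ in three dimensions, in place of $5/3$. This is an extrapolation, and the smallness of the leading irrelevant eigenvalue, $-\eps/5$, indicates that the approach to it will be slow. A two-loop calculation of this eigenvalue would be a useful test. For nonconserved noise, the truncated series should not be continued to $d\le3$, where its value of $\chi$ violates Eq.~\eqref{eq:bound}. The true exponents in that case, and the fate of the runaway trajectories, remain to be determined.

Logistic growth~\cite{gelimson,zinati}, which adds nonlinearities outside the particle current, has not been included. Its one-loop flow was found to have no stable perturbative fixed point~\cite{zinati}, and it would be natural to re-examine that problem in the presence of saturation.

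\end{document}
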